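\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\one}{{\bf 1}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Rademacher Chaos, Truncated Exponentials and\\ The Sparse Johnson-Lindenstrauss Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hashing the coordinates of a unit vector into $k$ buckets with random signs nearly
preserves its length, provided that no coordinate is large. Braverman, Ostrovsky and
Rabani (2010) proved a moment inequality to this effect by counting Eulerian multigraphs,
and deduced a sparse Johnson-Lindenstrauss transform. The later, sharp versions of their
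inequality rest on finer graph counts or on general moment inequalities for sums of
independent variables.

We give an elementary proof of the inequality, in its sharp form, in under two pages.
The only counting fact it needs is that there are $j^{2r}$ strings of length $2r$ over
$j$ letters. Summing over $r$ with $j$ fixed produces a truncated exponential series,
and two one-line bounds on that series finish the argument.
\end{abstract}

\section{Introduction}

The lemma of Johnson and Lindenstrauss~\cite{JL} provides a random linear map from $\RR^d$
to $\RR^k$, with $k=O(\eps^{-2}\log(1/\delta))$, that changes the length of a fixed vector
by a factor within $1\pm\eps$, except with probability $\delta$. Much work has gone into
making such a map fast to apply, for example by Achlioptas~\cite{Ach} and by Ailon and
Chazelle~\cite{AC}. For sparse inputs, the cost is governed by the number $c$ of non-zero
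entries in a column of the matrix.

Dasgupta, Kumar and Sarl\'os~\cite{DKS}, building on the feature hashing of Weinberger et
al.~\cite{WDLSA}, split each coordinate into $c$ equal parts and send each part to a random
bucket with a random sign. They showed that
$c=O(\eps^{-1}\log(1/\delta)\log^2(k/\delta))$ suffices, and Kane and Nelson~\cite{KN10}
removed one factor of $\log(k/\delta)$. For $\eps\le\log^{-2}(1/\delta)$, Braverman,
Ostrovsky and Rabani~\cite{BOR} obtained
$$
c=O\left(\frac1\eps\left(\frac{\log(1/\delta)\log\log\log(1/\delta)}{\log\log(1/\delta)}\right)^2\right).
$$
Their main theorem bounds a high moment of the hashing error. Its proof counts multigraphs
with even degrees according to their numbers of vertices and components, in three regimes
with further subcases.

Kane and Nelson~\cite{KN14} then reached $c=O(\eps^{-1}\log(1/\delta))$ with different
matrices, for which Cohen, Jayram and Nelson~\cite{CJN} found two simple analyses. Those
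analyses do not yield the moment bound of~\cite{BOR}; see the discussions in~\cite{FKL,Jag}.
The sharp form of that bound is due to Freksen, Kamma and Larsen~\cite{FKL}, who count
Eulerian multigraphs by an encoding argument and then maximize over the parameters of the
graph. Jagadeesan~\cite{Jag} avoids graphs. She bounds the moments of one bucket, in three
regimes, and combines the buckets through an inequality of Lata{\l}a~\cite{Lat}. The simplest
earlier treatment that we know is Skorski's~\cite{Sko} (see also~\cite{STT}). It has four
components: a comparison of quadratic with linear chaos, a comparison between linear chaoses,
Lata{\l}a's inequality, and sharp bounds on binomial moments.

We prove the theorem of~\cite{BOR}, in the sharp form of~\cite{FKL}, with none of these
tools. The argument uses the multinomial theorem, a trivial count and two bounds on the
exponential series. It quotes no outside result.

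\subsection*{Definitions, Assumptions and Main Results}

Fix $0<\eps<1$, $C>0$ and positive integers $d,k,m$. Let $H:[d]\to[k]$ and
$\zeta\in\{-1,1\}^d$ be independent of each other, each with uniform and $4m$-wise
independent entries. Fix $x\in\RR^d$ with $\|x\|_2=1$ and $\|x\|_\infty\le C^{-1/2}$. The
error in bucket $t$ and the total error are
$$
Z_t=\sum_{i\ne j\in[d]}x_ix_j\zeta_i\zeta_j\one_{\{H(i)=H(j)=t\}},
\qquad Z=\sum_{t=1}^kZ_t .
$$
Throughout, $K=\eps^2k/m$ and $\alpha=500^4$. We make no attempt to optimize constants.

\begin{theorem}\label{thm:main}
If
\begin{equation}\label{eq:hyp}
K\ge\alpha\qquad\text{and}\qquad
C\ge\frac{\alpha}{\eps}\max\left\{\frac{m}{\ln K},\ \frac{m^2}{\ln^2(K/\eps)}\right\},
\end{equation}
then $\E(Z^{2m})\le(0.1\eps)^{2m}$ and $P(|Z|\ge\eps)\le100^{-m}$.
\end{theorem}

Up to constants, this is the sufficiency half of the main theorem of~\cite{FKL}, whose other
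half shows that the condition on $C$ is of the right order when $m=\Theta(\log(1/\delta))$
and $k<2/(\eps^2\delta)$. Our contribution is the proof.

In~\cite{BOR} one has $m=\Theta(\log(1/\delta))$, $\eps\le\log^{-2}(1/\delta)$ and a function
$F(m)=O(\log m/\log\log m)$. The main theorem there (Theorem~1.1) is thus contained in the
next statement, with $A$ an absolute constant.

\begin{corollary}\label{cor:BOR}
Let $A\ge1$ and $\beta=2A^2\alpha$, and suppose that $\eps\le A/m$ and $0<F(m)\le A\ln(2m)$.
If $k\ge\beta\eps^{-2}m$ and $C\ge\beta\eps^{-1}(m/F(m))^2$, then
$\E(Z^{2m})\le(0.1\eps)^{2m}$. Moreover, $P(|Z|\ge\eps)\le\delta$ whenever
$m\ge\log_{100}(1/\delta)$.
\end{corollary}
\begin{proof}
We have $K\ge\beta\ge\alpha$ and $K/\eps\ge2m$. Since $\ln^2(2m)\le2m$, the maximum
in~\eqref{eq:hyp} is at most $2m^2/\ln^2(2m)\le2A^2(m/F(m))^2$. So Theorem~\ref{thm:main}
applies.
\end{proof}

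In Section~\ref{sec:JL} we deduce the following. For $\eps\le\log^{-2}(1/\delta)$, part (a)
gives the transform of~\cite[Theorem~1.2]{BOR} without the factors of
$\log\log\log(1/\delta)$. Part (b) is the bound of~\cite{KN14}, which takes only a few more
lines.

\begin{theorem}\label{thm:JL}
Let $0<\delta\le1/2$ and $m=\lceil\ln(1/\delta)\rceil$. There is a random matrix $M$, with
$d$ columns and $O(\eps^{-2}m)$ rows and built from $4m$-wise independent vectors, such that
for every $x\in\RR^d$,
$$
P\big((1-\eps)\|x\|_2\le\|Mx\|_2\le(1+\eps)\|x\|_2\big)\ge1-\delta .
$$
Each column has at most $c$ non-zero entries, so $Mx$ takes $O(c\|x\|_0)$ operations, where
\begin{enumerate}
\item[(a)] $c=O\big(\eps^{-1}(m+m^2/\ln^2(2/\eps))\big)$ for the construction of~\cite{DKS};
\item[(b)] $c=O(\eps^{-1}m)$ for the block construction of~\cite{KN14}.
\end{enumerate}
\end{theorem}

\subsection{An Informal Overview}

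An index cannot lie in two buckets, and every monomial has non-negative expectation. Hence
treating the buckets as independent can only increase the moments of $Z$, and it is enough
to bound $\sum_{r\le2m}\lambda^r\E(Z_1^r)/r!$ for a suitable $\lambda$. The reduction to one
bucket appears in~\cite{KN14,Jag}, a generating function is used in a similar way
in~\cite{CJN}, and the passage to an exponential is the classical step in the proof of
Bernstein's inequality.

We sort the monomials of $Z_1^r$ by the number $j$ of distinct indices. The bound on a single
monomial, and the crude count $j^{2r}$, are taken from~\cite{BOR}. There the count is applied
to all buckets at once and suffices only for graphs with few components. Inside one bucket it
always suffices.

The remaining simplification is the order of summation. Finding the worst $j$ for each $r$
leads to a moment bound with several regimes. Instead we fix $j$ and sum over $r$, which
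gives a partial sum of the series for $e^y$. For $j=2$ we bound it by the full series. For
$j\ge3$ we use that it stops at degree $2m$, and what remains is a geometric series in $j$.
These two estimates account for the two terms of the maximum in~\eqref{eq:hyp}.

\section{Reduction to One Bucket}

Each monomial of $Z^{2m}$ involves at most $4m$ entries of $H$ and of $\zeta$. In bounding
$\E(Z^{2m})$ we may therefore assume that all entries are independent.

\begin{definition}
A \emph{word of order $r$} is a sequence $w\in[d]^{2r}$ with $w_{2l-1}\ne w_{2l}$ for all
$l\le r$. Its set of letters is $V(w)$. It is \emph{even} if every letter occurs an even
number of times. For $t\in[k]$, put
$$
R_{t,w}=\prod_{l=1}^{2r}x_{w_l}\zeta_{w_l}\one_{\{H(w_l)=t\}} .
$$
\end{definition}

Thus $Z_t^r$ is the sum of $R_{t,w}$ over all words of order $r$. If $w$ is not even, the signs
give $\E(R_{t,w})=0$. If $w$ is even, then
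\begin{equation}\label{eq:weight}
\E(R_{t,w})=k^{-|V(w)|}\prod_{l=1}^{2r}x_{w_l}\ \ge\ 0 .
\end{equation}
So $\mu_r=\E(Z_t^r)$ is non-negative and does not depend on $t$. Also $\mu_0=1$ and $\mu_1=0$.

\begin{lemma}\label{lem:buckets}
For every $\lambda>0$,
$$
\E(Z^{2m})\le\left(\frac{2m}{\lambda}\right)^{2m}
\exp\left(k\sum_{r=2}^{2m}\frac{\lambda^r\mu_r}{r!}\right).
$$
\end{lemma}
\begin{proof}
Take one word $w^t$ for each bucket $t$. If two of these words share a letter, then
$\prod_tR_{t,w^t}=0$. Otherwise the factors are independent. In both cases
$\E(\prod_tR_{t,w^t})\le\prod_t\E(R_{t,w^t})$, because the right side is non-negative.
Summing over the words $w^t$ of order $r_t$ gives $\E(\prod_tZ_t^{r_t})\le\prod_t\mu_{r_t}$.
By the multinomial theorem,
$$
\frac{\lambda^{2m}\E(Z^{2m})}{(2m)!}
\le\sum_{r_1+\dots+r_k=2m}\ \prod_{t=1}^k\frac{\lambda^{r_t}\mu_{r_t}}{r_t!}
\le\left(1+\sum_{r=2}^{2m}\frac{\lambda^r\mu_r}{r!}\right)^k .
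$$
Now use $1+u\le e^u$ and $(2m)!\le(2m)^{2m}$.
\end{proof}

\begin{lemma}\label{lem:one}
For $r\ge2$,
$$
\mu_r\le\sum_{j=2}^r\frac{j^{2r}}{j!\,k^j\,C^{r-j}} .
$$
\end{lemma}
\begin{proof}
An even word of order $r$ has $j$ distinct letters for some $2\le j\le r$. Fix a set $V$ of
$j$ letters. At most $j^{2r}$ even words have $V(w)=V$. In each of them every letter occurs
at least twice, so~\eqref{eq:weight} is at most $k^{-j}C^{-(r-j)}\prod_{v\in V}x_v^2$.
Finally, $\sum_{|V|=j}\prod_{v\in V}x_v^2\le(\sum_vx_v^2)^j/j!=1/j!$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\lambda=60m/\eps$ and $a=\lambda/C$, and define
$$
T(y)=\sum_{s=0}^{2m}\frac{y^s}{s!},\qquad
B_j=k\left(\frac{e^2\lambda}{k}\right)^jT(aj^2).
$$
The next lemma is proved in Section~\ref{sec:B}.

\begin{lemma}\label{lem:B}
Under~\eqref{eq:hyp}, $\sum_{j\ge2}B_j\le2m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
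Write $r=j+s$. Since $r!\ge j!\,s!$ and $j^j/j!\le e^j$,
$$
\frac{\lambda^r}{r!}\cdot\frac{j^{2r}}{j!\,k^jC^{r-j}}
\le\left(\frac{j^j}{j!}\right)^2\left(\frac{\lambda}{k}\right)^j\frac{(aj^2)^s}{s!}
\le\left(\frac{e^2\lambda}{k}\right)^j\frac{(aj^2)^s}{s!}.
$$
Sum this over $0\le s\le2m$ and $j\ge2$. By Lemmas~\ref{lem:one} and~\ref{lem:B}, the exponent
in Lemma~\ref{lem:buckets} is at most $\sum_{j\ge2}B_j\le2m$. Hence
$$
\E(Z^{2m})\le(2em/\lambda)^{2m}=(e\eps/30)^{2m}\le(0.1\eps)^{2m}.
$$
The tail bound follows from Markov's inequality.
\end{proof}

\section{Bounding $B_j$}\label{sec:B}

\begin{fact}\label{fct:T}
For $y\ge0$, both $T(y)\le e^y$ and $T(y)\le e^{2\sqrt{2my}}$.
\end{fact}
\begin{proof}
The first bound is clear. For the second, let $z=\sqrt{2my}$. For $s\le2m$ we have
$s!\le(2m)^s$, so $y^s/s!\le(z^s/s!)^2$. Thus $T(y)\le(\sum_sz^s/s!)^2\le e^{2z}$.
\end{proof}

Note that $k=Km/\eps^2$ and $e^2\lambda/k=60e^2\eps/K\le500\eps/K$.

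\subsection{Small $j$}

The first term of the maximum in~\eqref{eq:hyp} gives
$4a\le(240/\alpha)\ln K\le\frac12\ln K$. So $T(4a)\le\sqrt K$ by Fact~\ref{fct:T}, and
$$
B_2\le\frac{Km}{\eps^2}\left(\frac{500\eps}{K}\right)^2\sqrt K=\frac{500^2\,m}{\sqrt K}\le m .
$$

\subsection{Large $j$}

The second term of the maximum gives
$2\sqrt{2ma}\le2\sqrt{120/\alpha}\,\ln(K/\eps)\le\frac13\ln(K/\eps)$. So
$T(aj^2)\le(K/\eps)^{j/3}$ by Fact~\ref{fct:T}. Therefore $B_j\le k\rho^j$, where
$\rho=500(\eps/K)^{2/3}\le1/2$, and
$$
\sum_{j\ge3}B_j\le2k\rho^3=\frac{2\cdot500^3\,m}{K}\le m .
$$
Adding the two bounds proves Lemma~\ref{lem:B}, and completes the proof of
Theorem~\ref{thm:main}. \qed

\section{The Sparse Transforms}\label{sec:JL}

\begin{proof}[Proof of Theorem~\ref{thm:JL}]
We may assume $\|x\|_2=1$. Since $\big|\|Mx\|_2-1\big|\le\big|\|Mx\|_2^2-1\big|$ and
$100^{-m}\le\delta$, it is enough to bound the $2m$-th moment of $\|Mx\|_2^2-1$ by
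$(0.1\eps)^{2m}$. In both parts, $H$ and $\zeta$ are indexed by $[d]\times[c]$.

(a) Let $k=\lceil\alpha\eps^{-2}m\rceil$ and
$c=\lceil\alpha\eps^{-1}\max\{m,\,m^2/\ln^2(2/\eps)\}\rceil$, and put
$$
M_{t,i}=c^{-1/2}\sum_{b=1}^c\zeta_{(i,b)}\one_{\{H(i,b)=t\}}\qquad(t\in[k]).
$$
Then $\|Mx\|_2^2-1$ is the variable $Z$ for the unit vector with entries
$\tilde x_{(i,b)}=x_i/\sqrt c$. As $\|\tilde x\|_\infty\le c^{-1/2}$,
Theorem~\ref{thm:main} applies with $C=c$.

(b) This part follows the bucket-by-bucket plan of~\cite{KN14,CJN}. Let
$c=\lceil220m/\eps\rceil$ and $k=\lceil c/(4m)\rceil$. The matrix has $c$ blocks of $k$ rows,
so $O(\eps^{-2}m)$ rows in all, with
$$
M_{(b,t),i}=c^{-1/2}\zeta_{(i,b)}\one_{\{H(i,b)=t\}}\qquad(b\in[c],\ t\in[k]).
$$
As before, we may assume full independence. Then $\|Mx\|_2^2-1=S/c$, where $S$ is a sum of $c$
independent copies of $Z$. The proof of Lemma~\ref{lem:buckets} applies to $S$, with $ck$
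buckets in place of $k$, because monomials from different blocks are independent.

We bound $\mu_r$ without using $\|x\|_\infty$. Every even word of order $r\ge2$ has at least
two distinct letters, and is constant on the pairs of some perfect matching of its $2r$
positions. There are at most $2^rr!$ matchings. For each one, the sum of $\prod_lx_{w_l}$ over
all sequences that are constant on its pairs is $(\sum_vx_v^2)^r=1$, and every term is
non-negative. So~\eqref{eq:weight} gives $\mu_r\le2^rr!/k^2$. With $\lambda=1/4$,
$$
\E(S^{2m})\le(8m)^{2m}\exp\left(\frac ck\sum_{r\ge2}2^{-r}\right)\le(8em)^{2m}\le(0.1\eps c)^{2m}.
\qedhere
$$
\end{proof}

\end{document}
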